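\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypotheses}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\jj}{{\mathsf j}}
\newcommand{\ar}{{\mathsf a}}
\newcommand{\eqk}{=_{\Bbbk^{\times}}}
\newcommand{\ZZ}{{\mathcal Z}}

\begin{document}
\title[Hopf actions on factorial regular algebras]
{A Shephard-Todd-Chevalley theorem for Hopf actions on factorial
Artin-Schelter regular algebras}
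\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a semisimple Hopf algebra $H$ act inner-faithfully on an
Artin-Schelter regular algebra $A$ that is a noncommutative unique
factorization domain. We prove that $A^H$ is regular if and only if $H$ is
the group algebra of a complex reflection group, acting by reflections along
normal elements. We obtain Steinberg's factorization of the Jacobian and,
for arbitrary $H$, necessary and sufficient conditions for the theorems of
Watanabe and Auslander.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Three facts organize the invariant theory of a finite linear group in
characteristic zero. The fixed ring is regular exactly when the group is
generated by reflections (Shephard-Todd-Chevalley). In that case the
Jacobian is a product of powers of the equations of the reflecting
hyperplanes (Steinberg). In general the reflections generate a normal
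subgroup, which accounts for all ramification in codimension one.

Noncommutative invariant theory asks for the corresponding statements when
a semisimple Hopf algebra $H$ acts on an Artin-Schelter (AS) regular algebra
$A$. One calls $H$ a \emph{reflection Hopf algebra} if $A^H$ is AS regular
\cite{KKZ4}. This definition mentions no reflections, and the basic problem
is to find them and to determine the possible $H$. Earlier work includes the
following.
\begin{enumerate}
\item[(a)] Kirkman, Kuzmanovich and Zhang \cite{KKZ1,KKZ2} proved a
Shephard-Todd-Chevalley theorem for groups acting on skew polynomial rings,
and for abelian groups acting on quantum polynomial rings.
\item[(b)] Dual reflection groups are studied in \cite{KKZ4,BR,Cr}, and
further families of reflection Hopf algebras are constructed in \cite{FKMW}.
\item[(c)] Semisimple Hopf actions on commutative domains factor through
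groups \cite{EW1}. The same holds for certain generic noncommutative
algebras \cite{CWZ,EW2}.
\item[(d)] Kirkman and Zhang \cite{KZ} defined the Jacobian $\jj_{A,H}$, the
reflection arrangement $\ar_{A,H}$ and the discriminant $\delta_{A,H}$. They
asked whether these factor as they do classically, what the individual
hyperplanes are, and what their degrees count \cite[Remarks 2.3, 2.13]{KZ}.
\item[(e)] Sciandra \cite{Sc} proved Auslander's theorem for actions with
trivial homological determinant. Li and Zhu \cite{LZ} had treated the PI
case, where they also showed that $A\#H$ is prime.
\end{enumerate}

We prove all three classical statements, for every semisimple $H$, when $A$
satisfies the graded form of Chatters' unique factorization property
\cite{Ch}. The field $\Bbbk$ is algebraically closed of characteristic zero,
and $f\eqk g$ means equality up to a nonzero scalar.

\begin{definition}
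Let $A$ be a noetherian connected graded domain. A \emph{prime element} is a
nonzero homogeneous normal element $p$ such that $A/pA$ is a domain. We call
$A$ \emph{factorial} if every nonzero homogeneous prime ideal contains a
prime element.
\end{definition}

Factorial AS regular algebras include enveloping algebras of positively
graded Lie algebras, generic quantum matrices, the algebras
$U_q^+(\mathfrak g)$ for $q$ not a root of unity, and generic
three-dimensional Sklyanin algebras [Example \ref{ex-fact}]. A factorial
algebra can carry inner-faithful actions of Hopf algebras that are neither
commutative nor cocommutative [Example \ref{ex-genuine}]. So the results
below are not consequences of theorems of type (c).

\begin{hypothesis}\label{hyp}
Assume that
\begin{enumerate}
\item[(a)] $A$ is a factorial noetherian AS regular domain,
\item[(b)] $H$ is a semisimple Hopf algebra, and
\item[(c)] $A$ is a left $H$-module algebra, and the action is homogeneous
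and inner-faithful.
\end{enumerate}
\end{hypothesis}

We do not assume that $A$ is Koszul, PI, Cohen-Macaulay or generated in
degree one.

\begin{definition}
For a prime element $p$, let $W_p$ be the group of grouplike elements of $H$
that act trivially on $A/pA$, and put $e_p=|W_p|$. If $e_p>1$, we call $p$ a
\emph{root} and the nontrivial elements of $W_p$ \emph{reflections}. Let $W$
be the group generated by all reflections. Products over roots are taken over
the finitely many roots up to scalars.
\end{definition}

\begin{theorem}[Theorem \ref{thm-stc} and Proposition \ref{prop-hyp}]
\label{thm-A}
Assume Hypotheses \ref{hyp}. The following are equivalent.
\begin{enumerate}
\item[(1)] $A^H$ is AS regular.
\item[(2)] $A$ is a free right $A^H$-module.
\item[(3)] $H=\Bbbk W$; that is, $H$ is generated by reflections.
\end{enumerate}
Moreover, $W$ acts faithfully on $A_{\geq1}/(A_{\geq1})^2$ as a complex
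reflection group.
\end{theorem}

Thus the reflection Hopf algebras of factorial algebras are given by the
Shephard-Todd list. The next theorem answers the questions in (d) for these
algebras.

\begin{theorem}[Theorem \ref{thm-st}]\label{thm-B}
Assume Hypotheses \ref{hyp}, and suppose that $A^H$ is AS regular. Then
$$\jj_{A,H}\eqk\prod_p p^{e_p-1},\qquad \ar_{A,H}\eqk\prod_p p,\qquad
\delta_{A,H}\eqk\prod_p p^{e_p}.$$
If $A$ is generated in degree one, then the following also hold.
\begin{enumerate}
\item[(1)] The roots have degree one, and they are exactly the left
(or right) divisors of degree one of $\jj_{A,H}$, and of $\ar_{A,H}$.
\item[(2)] $\deg\jj_{A,H}$ is the number of pseudo-reflections of
$W\subseteq GL(A_1)$, and $\deg\ar_{A,H}$ is the number of reflecting
hyperplanes.
\item[(3)] $A/A(A^H)_{\geq1}$ is isomorphic, as a graded $W$-module, to the
classical coinvariant algebra of $W$. In particular
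$h_{A^H}(t)=h_A(t)\prod_i\frac{1-t}{1-t^{d_i}}$, where the $d_i$ are the
degrees of $W$.
\end{enumerate}
\end{theorem}

The group $W$ also controls actions whose fixed ring is singular.

\begin{theorem}[Corollary \ref{cor-eta}, Proposition \ref{prop-chev} and
Theorem \ref{thm-WA}]\label{thm-C}
Assume Hypotheses \ref{hyp}.
\begin{enumerate}
\item[(1)] $\Bbbk W$ is a normal Hopf subalgebra of $H$, and $A^W$ is AS
regular.
\item[(2)] $A^H$ is AS Gorenstein if and only if $H$ acts on
$\prod_p p^{e_p-1}$ by the character $\hdet^{-1}$. In that case this product
is $\jj_{A,H}$.
\item[(3)] The Auslander map $A\#H\to\End_{A^H}(A)$ is bijective if and only
if $W=1$.
\end{enumerate}
\end{theorem}

The main difficulty is to produce grouplike elements, since nothing in the
hypotheses provides any. We first show that the central idempotents of a
smash product have their coefficients in a finite dimensional subalgebra
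[Proposition \ref{prop-const}]. It follows that ramification along a prime
element is governed by a coideal subalgebra of $H$. We then prove that this
coideal subalgebra is the group algebra $\Bbbk W_p$ [Theorem
\ref{thm-inertia}]. Coideal subalgebras attached to points of a commutative
algebra were used by Etingof and Walton \cite{EW1}. The arguments for the
group $W$ itself adapt those of Chevalley \cite{Che} and Stanley \cite{Sta}.

We do not classify reflection Hopf algebras for non-factorial $A$, and there
Theorem \ref{thm-A} is false [Example \ref{ex-sharp}]. That example also
gives a negative answer to \cite[Question 0.9]{KZ}.

Section 1 collects background and Section 2 treats central idempotents.
Inertia is computed in Section 3. Theorem \ref{thm-A} is proved in Section 4,
the Jacobian is studied in Section 5, and Section 6 contains examples.

\section{Preliminaries}

We follow \cite{Mo} for Hopf algebras and omit summation signs in Sweedler
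notation. A semisimple Hopf algebra over $\Bbbk$ is cosemisimple and
satisfies $S^2=1$, and its Drinfeld double is semisimple. From now on we
assume Hypotheses \ref{hyp} and write
$$R=A^H,\qquad \Lambda=A\#H,\qquad Q=\text{the quotient division ring of }A.$$
Let $\tau\in H$ be the integral with $\epsilon(\tau)=1$. For a character
$\chi$ of $H$, put $A_\chi=\{a\mid h\cdot a=\chi(h)a\text{ for all }h\}$.

By \cite[Theorem 2.4(2,3)]{KZ}, $R$ is AS Gorenstein if and only if
$A_{\hdet^{-1}}=\jj R=R\jj$ for some $\jj\neq0$; this element is
$\jj_{A,H}$. When $R$ is AS regular, $A$ is free over $R$
\cite[Lemma 3.3]{KKZ4}. In that case $\ar_{A,H}$ is the generator of
$A_{\hdet}$, and $\delta_{A,H}=\jj_{A,H}\ar_{A,H}$.

For a prime element $p$ and $a\neq0$, let $v_p(a)$ be the largest $m$ with
$a\in p^mA$. Since $A/pA$ is a domain, $v_p(ab)=v_p(a)+v_p(b)$.

\begin{lemma}\label{lem-arith}
\begin{enumerate}
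\item[(1)] If $p,q$ are non-proportional prime elements, then $v_p(q)=0$ and
$pq\eqk qp$.
\item[(2)] Every nonzero homogeneous ideal $I$ contains a product of prime
elements.
\item[(3)] Such an ideal has the form $I=fI'$, where $f$ is a product of
prime elements and the ideal $I'$ lies in no $pA$. Further,
$\{x\in Q\mid Ix\subseteq A\}=Af^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q=pb$, then $b\notin qA$ by degree. So $p\in qA$ and $p\eqk q$.
This proves the first claim. Now write $qp=pq'$. Then $q'\in qA$, so
$q'\eqk q$.

(2) The ideal $I$ contains a product of nonzero homogeneous prime ideals.

(3) The factorization exists by induction on the least degree in $I$. It
remains to show that $I'x\subseteq A$ implies $x\in A$. By (2) we can write
$x=w^{-1}a$ with $a\in A$ and $w$ a product of as few prime elements as
possible. Suppose that $p$ divides $w$, and pick $c\in I'\setminus pA$. Then
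$(wcw^{-1})a\in wA\subseteq pA$, and $wcw^{-1}\notin pA$ by (1). Hence
$a\in pA$, contradicting minimality.
\end{proof}

We use the following results of Skryabin and Van Oystaeyen \cite{SV}. If $B$
is a noetherian $H$-semiprime module algebra, then $B$ has an artinian
classical quotient ring $\Sigma$, the action extends to $\Sigma$, and
$\Sigma\#H$ is semiprime. Thus $\Sigma\#H$ is semisimple. So is $\Sigma$, by
Maschke's theorem for $(\Sigma\#H)\#H^*\cong M_{\dim H}(\Sigma)$. If $B$ is
$H$-prime, it follows that $\Sigma$ is $H$-simple.

\begin{lemma}\label{lem-orbit}
Let $p$ be a prime element, and let $J$ be the largest $H$-stable ideal
contained in $pA$. Then $J=fA$, where $f=p_1\cdots p_r$ is a product of
non-proportional prime elements, one of which is $p$. The element $f$ lies in
$A_\chi$ for some character $\chi$, and is normal in $\Lambda$. The quotient
ring of $A/J$ is an $H$-simple product of $r$ division rings.
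\end{lemma}

We call such an $f$ an \emph{orbit element}.

\begin{proof}
The ideal $J=\{a\mid H\cdot a\subseteq pA\}$ is homogeneous and $H$-prime,
and $A/J$ embeds in $\Hom(H,A/pA)$. If $J=0$, then
$h_A(t)\leq(\dim H)(1-t^{\deg p})h_A(t)$ for $0<t<1$, which fails near $t=1$.
So $J\ne0$.

Write $J=fI'$ as in Lemma \ref{lem-arith}(3); then $p$ divides $f$. The
identities
$$a(h\cdot x)=h_2\cdot\bigl((S^{-1}(h_1)\cdot a)x\bigr),\qquad
(h\cdot a)x=h_1\cdot\bigl(a(S(h_2)\cdot x)\bigr)$$
show first that $Af^{-1}=\{x\mid Jx\subseteq A\}$ is $H$-stable, and then
that $fA=\{a\mid aAf^{-1}\subseteq A\}$ is $H$-stable. Hence $J=fA$, and $H$
preserves the lowest component $\Bbbk f$ of $J$. In $\Lambda$ we have
$hf=f\chi(h_1)h_2$, so $f$ is normal there. Finally, $A/J$ has a semisimple
$H$-simple quotient ring, so $f$ has no repeated factor.
\end{proof}

The stability of the radical in the next lemma is due to Linchenko \cite{Li}.

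\begin{lemma}\label{lem-trace}
Let $D$ be a semisimple Hopf algebra acting $F$-linearly on a finite
dimensional algebra $B$ over a field $F\supseteq\Bbbk$. Let $\mathrm{tr}$ be
the regular trace of $B$.
\begin{enumerate}
\item[(1)] $\mathrm{tr}(d\cdot x)=\epsilon(d)\mathrm{tr}(x)$, and the radical
of $B$ is $D$-stable.
\item[(2)] If $B$ is semisimple, it has a $D$-invariant separability element
$\sum x_i\otimes y_i\in B\otimes_FB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $l_x$ for left multiplication by $x$. Then
$l_{d\cdot x}=d_1l_xS(d_2)$, and $S(d_2)d_1=\epsilon(d)$ because $S^2=1$. So
$\mathrm{tr}$ is invariant, and so is the form $\mathrm{tr}(xy)$. The kernel
of this form is the radical. If the form is nondegenerate, it gives a
$D$-isomorphism $B\otimes_FB\cong\End_F(B)$. The element corresponding to the
identity is invariant, and it is the standard separability element.
\end{proof}

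\section{Central idempotents of smash products}

Let $\Sigma$ be an $H$-simple semisimple artinian module algebra. Write
$\ZZ$ for the centralizer of $\Sigma$ in $\Sigma\#H$. It is stable under the
coaction $\mathrm{id}\otimes\Delta$ and under the Miyashita-Ulbrich action
$z\triangleleft h=S(h_1)zh_2$. These make $\ZZ$ a Yetter-Drinfeld algebra,
that is, a module algebra over a semisimple Hopf algebra $D$ (a Drinfeld
double). The coinvariants of $\ZZ$ form the center $Z(\Sigma)$, and the
$\triangleleft$-invariants form $Z(\Sigma\#H)$.

Let $\pi=\mathrm{id}\otimes\epsilon:\Sigma\#H\to\Sigma$, so that
$\pi(x)=x\cdot1$. For $z,z'\in\ZZ$ and $a\in\Sigma$ we have
\begin{equation}\label{E-pi}
z\cdot a=a\pi(z),\qquad \pi(zz')=\pi(z')\pi(z),\qquad
\pi(z\triangleleft h)=S(h)\cdot\pi(z).
\end{equation}

\begin{proposition}\label{prop-const}
There is a finite dimensional $D$-stable $\Bbbk$-subalgebra $L\subseteq\ZZ$
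containing all central idempotents of $\Sigma$ and of $\Sigma\#H$. The image
$E=\pi(L)$ is a finite dimensional $H$-stable subalgebra of $\Sigma$, and
$L\subseteq E\#H$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\ZZ$ is a separable algebra over a field.}
The ring $F=\ZZ^D=Z(\Sigma)\cap\Sigma^H$ is a field, since $\Sigma$ is
$H$-simple, and it is central in $\Sigma\#H$. We can identify $\ZZ$ with the
space of bimodule maps from the semisimple bimodule $\Sigma$ to the finite
length bimodule $\Sigma\#H$. So $\ZZ$ is finitely generated over $Z(\Sigma)$,
and is therefore noetherian. A noetherian module algebra over a semisimple
Hopf algebra is finite over its invariants \cite[Theorem 4.4.2]{Mo}. Thus
$\dim_F\ZZ<\infty$.

By Lemma \ref{lem-trace}(1), the radical of $\ZZ$ is $D$-stable. Since
$zh=h_1(z\triangleleft h_2)$, it generates a nilpotent ideal of the
semisimple ring $\Sigma\#H$. So $\ZZ$ is semisimple.

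\emph{Step 2: every $\Bbbk$-derivation $\partial$ of $F$ extends to a
$D$-linear derivation of $\ZZ$.}
As $D$ is split semisimple, $\ZZ\cong F\otimes_\Bbbk M$ for some $D$-module
$M$. Put $\nabla=\partial\otimes1$. Then
$$c(x,y)=\nabla(xy)-\nabla(x)y-x\nabla(y)$$
is an $F$-bilinear, $D$-linear Hochschild $2$-cocycle. Take
$\sum x_i\otimes y_i$ as in Lemma \ref{lem-trace}(2), and put
$g(x)=\sum x_ic(y_i,x)$. The map $g$ is $F$-linear and $D$-linear, and the
cocycle identity gives $c(x,y)=xg(y)-g(xy)+g(x)y$. So
$\widetilde\partial=\nabla+g$ is the required extension.

\emph{Step 3: the constants.}
Choose one extension for each $\partial$, and let
$L=\bigcap_\partial\ker\widetilde\partial$. This is a $D$-stable subalgebra.
We have $L\cap F=\Bbbk$, because $\Bbbk$ is algebraically closed of
characteristic zero. Suppose that $\sum\lambda_il_i=0$ is a shortest
$F$-linear relation among $\Bbbk$-independent elements of $L$, with
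$\lambda_1=1$. Applying the $\widetilde\partial$ shows that every $\lambda_i$
lies in $\Bbbk$, which is absurd. Hence $\dim_\Bbbk L\le\dim_F\ZZ$.

Each $\widetilde\partial$ is $D$-linear, so it preserves the commutative
rings $Z(\Sigma)$ and $Z(\Sigma\#H)$. It therefore kills their idempotents.
The claims about $E$ follow from \eqref{E-pi} and the identity
$z=\pi(z_0)\#z_1$.
\end{proof}

A finite dimensional subalgebra of a division ring equals $\Bbbk$. So if
$\Sigma$ is a product of division rings with identities $e_1,\dots,e_r$, then
\begin{equation}\label{E-E}
E=\Bbbk e_1\oplus\cdots\oplus\Bbbk e_r.
\end{equation}
This is the point at which it matters that each $A/pA$ is a domain, rather
than a prime ring.

Let $B$ be a noetherian $H$-prime algebra with quotient ring $\Sigma$, and
let $N$ be an ideal of $B\#H$. Then
\begin{equation}\label{E-ideal}
\Sigma N\text{ is a two-sided ideal of }\Sigma\#H.
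\end{equation}
Indeed, $\Sigma N=(\Sigma\#H)N$ is a left ideal, and it is a right
$B\#H$-module. Right multiplication by a regular element of $B$ is injective
on it, hence bijective by finite length over $\Sigma$.

\begin{corollary}\label{cor-faith}
$A$ is a faithful $\Lambda$-module, and $A\cap\Lambda\tau\Lambda\neq0$.
\end{corollary}

\begin{proof}
Take $\Sigma=Q$. By \eqref{E-E}, $L$ is a right coideal subalgebra of $H$
that is stable under $\triangleleft$. So $HL^+$ is a Hopf ideal, where
$L^+=L\cap\ker\epsilon$. It annihilates $A$ by \eqref{E-pi}. Inner
faithfulness gives $L=\Bbbk$, so $Q\#H$ is simple.

By \eqref{E-ideal}, every nonzero ideal $N$ of $\Lambda$ satisfies $1\in QN$,
and therefore meets $A$ nontrivially. Apply this to the annihilator of $A$
and to $\Lambda\tau\Lambda$.
\end{proof}

\section{Inertia}

We begin with an elementary observation. If $s\in W_p$, then
$s(p)=\zeta_p(s)p$ for a scalar $\zeta_p(s)$, and
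\begin{equation}\label{E-zeta}
s\text{ acts on }p^mA/p^{m+1}A\text{ as the scalar }\zeta_p(s)^m.
\end{equation}
Since $s$ has finite order, $\zeta_p$ is injective, and so $W_p$ is cyclic.
If $s\neq1$ also lies in $W_q$, then $p\in qA$. Thus a reflection determines
its root up to a scalar, and there are only finitely many roots.

Now fix an orbit element $f=p_1\cdots p_r\in A_\chi$. Put $J=fA$, let
$\Sigma$ be the quotient ring of $A/J$, and let $e_i\in\Sigma$ be the
central idempotent belonging to $p_i$. Define
$$K_i=\{h\in H\mid (h_1\cdot a)\otimes h_2-a\otimes h\in p_iA\otimes H
\text{ for all }a\in A\}.$$
Equivalently, $K_i$ is the largest right coideal contained in the subalgebra
$$\{h\in H\mid h\cdot a\equiv\epsilon(h)a \bmod p_iA\text{ for all }a\}.$$
So $K_i$ is a right coideal subalgebra. Directly from the definition,
$e_i\#h\in\ZZ$ if and only if $h\in K_i$. Hence
\begin{equation}\label{E-K}
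\ZZ\cap(E\#H)=\bigoplus_{i=1}^r e_i\#K_i.
\end{equation}

\begin{theorem}\label{thm-inertia}
$K_i=\Bbbk W_{p_i}$.
\end{theorem}

\begin{proof}
Take $i=1$, and write $K=K_1$, $P=p_1A$ and $w=p_2\cdots p_r$. Throughout the
proof $h\in K$, so that $\Delta(h)\in K\otimes H$.

\emph{Step 1: $K$ is semisimple.}
By Lemma \ref{lem-trace}(1) for $H^*$, the radical of $K$ is a right coideal.
It is killed by $\epsilon$, so it is zero. Let $u\in K$ be the central
idempotent belonging to the character $\epsilon$.

\emph{Step 2: there is $c\in wA\setminus P$ with $h\cdot(ca)=c(h\cdot a)$
for all $h\in K$ and $a\in A$.}
By \eqref{E-E} we can write $x\cdot e_j=\sum_iu_{ij}(x)e_i$ for $x\in H$,
with $u_{ij}\in H^*$. Each $u_{ij}$ is an idempotent. Invariance of the
regular trace of $E$ gives $\sum_iu_{i1}=1$. In a finite dimensional algebra
of characteristic zero, idempotents with sum $1$ are orthogonal.

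Since $e_1\#h$ commutes with $e_1$, the functional $u_{11}$ agrees with
$\epsilon$ on $K$. So for $j\neq1$,
$$u_{j1}(h)=u_{11}(h_1)u_{j1}(h_2)=0.$$
Thus $h\cdot e_1=\epsilon(h)e_1$, and $h\cdot(e_1y)=e_1(h\cdot y)$ for
$y\in\Sigma$. It follows that $K$ preserves $wA$, which is the preimage of
$e_1\Sigma$ in $A$. The element $c=u\cdot w$ lies in $wA$ and is congruent to
$w$ modulo $P$. It is $K$-invariant, so
$h\cdot(ca)=(h_1\cdot c)(h_2\cdot a)=c(h\cdot a)$.

\emph{Step 3: $K$ is stable under the winding automorphisms}
$$\Xi^l(h)=\chi(h_1)h_2,\qquad \Xi^r(h)=h_1\chi(h_2).$$
For $\Xi^r$ this holds because $K$ is a right coideal. Let
$\sigma(a)=f^{-1}af$; this automorphism preserves $P$. Applying $h$ to
$af=f\sigma(a)$ gives
$$\Xi^l(h)\cdot\sigma(a)=\sigma(\Xi^r(h)\cdot a)\equiv\chi(h)\sigma(a)
\mod P.$$
Now $\chi(h)=\epsilon(\Xi^l(h))$, and $\Xi^l(K)$ is a right coideal. By
maximality of $K$ we get $\Xi^l(K)=K$.

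Let $\chi_m$ be the restriction of $\chi^m$ to $K$. Then
$\chi_m\circ\Xi^l=\chi_{m+1}$. So there is $e\geq1$ such that
$\chi_m=\chi_{m'}$ exactly when $m\equiv m'\bmod e$.

\emph{Step 4: $K$ acts on $P^m/P^{m+1}$ by $\chi_m$.}
Let $x\in P^m$. Then $c^mx=yf^m$ for some $y\in A$, and
$$c^m(h\cdot x)=h\cdot(yf^m)=\bigl((\Xi^r)^m(h)\cdot y\bigr)f^m
\equiv\chi_m(h)c^mx\mod P^{m+1}.$$
Since $v_{p_1}(c)=0$, we may cancel $c^m$.

\emph{Step 5: $K$ is a group algebra.}
By Steps 1 and 4, $A=\bigoplus_{m\in\mathbb Z/e}A_{(m)}$, where
$A_{(m)}\neq0$ is the $\chi_m$-eigenspace of $K$. The action is faithful by
Corollary \ref{cor-faith}, so $K\cong\Bbbk^e$ via these characters. If
$a\in A_{(m)}$ and $b\in A_{(m')}$, then Step 3 gives
$$h\cdot(ab)=a\bigl((\Xi^l)^m(h)\cdot b\bigr)=\chi_{m+m'}(h)\,ab.$$
So the decomposition is an algebra grading. Let $\zeta$ be a primitive $e$th
root of unity, and define $s\in K$ by $\chi_m(s)=\zeta^m$. Then $s$ generates
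$K$ and acts on $A$ as an algebra automorphism.

The elements $(s_1\cdot a)\#s_2$ and $(s\cdot a)\#s$ of $\Lambda$ therefore
act identically on $A$. By faithfulness they are equal, for every $a$. By
faithfulness again, $\Delta(s)=s\otimes s$. So $s\in W_{p_1}$ and
$K\subseteq\Bbbk W_{p_1}$. The reverse inclusion is clear.
\end{proof}

Let $\tau_W=|W|^{-1}\sum_{g\in W}g$.

\begin{corollary}\label{cor-eta}
\begin{enumerate}
\item[(1)] If $y\in\Lambda$ and $y\cdot A\subseteq fA$ for an orbit element
$f$, then $y\tau_W\in f\Lambda$.
\item[(2)] $\Bbbk W$ is a normal Hopf subalgebra of $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $N$ be the annihilator of $A/J$ in $(A/J)\#H$. By \eqref{E-ideal},
$\Sigma N=(\Sigma\#H)\eta$ for a central idempotent $\eta$. We have
$\pi(\eta)=0$, because $\pi$ is left $\Sigma$-linear and kills $N$. By
Proposition \ref{prop-const}, \eqref{E-K} and Theorem \ref{thm-inertia},
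$$\eta=\sum_i e_i\#h^{(i)}\qquad\text{with }h^{(i)}\in\Bbbk W_{p_i}
\text{ and }\epsilon(h^{(i)})=0.$$
Hence $\eta\tau_W=0$, and so $N\tau_W=0$.

(2) The space \eqref{E-K} is stable under $\triangleleft$. For $s\in K_i$ and
$h\in H$,
$$(e_i\#s)\triangleleft h=(S(h_2)\cdot e_i)\#S(h_1)sh_3.$$
Applying the invariant trace of $E$ to the first factor gives
$S(h_1)sh_2\in\sum_jK_j\subseteq\Bbbk W$. Every root divides an orbit
element, so $\Bbbk W$ is stable under the adjoint action.
\end{proof}

\section{Purity and the Shephard-Todd-Chevalley theorem}

By Corollary \ref{cor-faith} we may view $\Lambda$ as a subring of
$\End_R(A)$, where $A$ is a right $R$-module. The next theorem says that
$A^W$ is unramified over $R$ in codimension one.

\begin{theorem}\label{thm-pure}
$\End_R(A)\tau_W=\Lambda\tau_W$. In particular, there is no nonzero right
$R$-linear map $A^W\to R$ of negative degree.
\end{theorem}

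\begin{proof}
Let $x\in\End_R(A)$ satisfy $x=x\tau_W$. We have
$\Lambda\tau\Lambda=A\tau A$ and $x\circ(a\tau b)=x(a)\tau b$, so
$x\Lambda\tau\Lambda\subseteq\Lambda$. By Corollary \ref{cor-faith} and
Lemmas \ref{lem-arith}(2) and \ref{lem-orbit}, $\Lambda\tau\Lambda$ contains
a product $g$ of orbit elements. As $g$ is normal in $\Lambda$, there is
$y\in\Lambda$ with $g(xg)=yg$. Thus $gx-y$ kills $gA$. Some power $g^n$ with
$n\geq1$ lies in $R$, and
$$(gx-y)(a)\,g^n=(gx-y)(ag^n)=0\qquad\text{for all }a\in A.$$
Hence $gx\in\Lambda$.

Now choose $g$ with $y=gx\in\Lambda$ and with as few orbit factors as
possible. Suppose that $g=fg'$ for an orbit element $f$. Then
$y\cdot A\subseteq fA$, so $y=y\tau_W\in f\Lambda$ by Corollary
\ref{cor-eta}(1). This gives $g'x\in\Lambda$, a contradiction. So
$x\in\Lambda$.

For the last assertion, compose the given map with $\tau_W:A\to A^W$, and
note that $\Lambda$ has no elements of negative degree.
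\end{proof}

We next study the group $W$. For a character $\theta$ of $W$ and a root $p$,
define $0\le m_p<e_p$ by $\theta|_{W_p}=\zeta_p^{m_p}$. Put
$f_\theta=\prod_pp^{m_p}$.

\begin{lemma}\label{lem-semi}
The $\theta$-eigenspace of $W$ in $A$ is $f_\theta A^W=A^Wf_\theta$. In
particular,
$$f_{\hdet^{-1}}\eqk\prod_pp^{e_p-1}=:\jj_W,\qquad
f_{\hdet}\eqk\prod_pp.$$
\end{lemma}

\begin{proof}
If $a\neq0$ is a $\theta$-eigenvector, then $v_p(a)\equiv m_p\bmod e_p$ by
\eqref{E-zeta}. So $a\in f_\theta A$. The group $W$ permutes the roots up to
scalars and preserves the numbers $m_p$, so it preserves $\Bbbk f_\theta$. By
\eqref{E-zeta}, each reflection acts on this line by $\theta$, and hence so
does $W$. This proves the first assertion.

For $s\in W_p$, the homological determinant of $s$ on $A$ is $\zeta_p(s)$
times its homological determinant on $A/pA$ \cite[Proposition 2.4]{JZ}. So
$\hdet(s)=\zeta_p(s)$, and the second assertion follows.
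\end{proof}

\begin{proposition}\label{prop-chev}
$A$ is a free right $A^W$-module, and $A^W$ is AS regular.
\end{proposition}

\begin{proof}
Put $B=A^W$ and $T=\Tor_1^B(A,\Bbbk)$. The graded ring $\End_B(A)$ acts on
$T$. For a reflection $s$ with root $p$, the operator
$\partial_s=p^{-1}(1-s)$ lies in $\End_B(A)$ and has negative degree.

Suppose that $T\neq0$. Each $\partial_s$ kills the lowest component of $T$,
and hence so does $1-s=p\partial_s$. So $T^W\neq0$. But
$T^W=\Tor_1^B(B,\Bbbk)=0$. Therefore $T=0$ and $A$ is free over $B$.

A finite free resolution of $\Bbbk$ over $A$ is now free over $B$, so $B$ has
finite global dimension. It has finite GK dimension as a subalgebra of $A$.
It is AS Gorenstein by Lemma \ref{lem-semi} and \cite[Theorem 2.4(3)]{KZ}.
\end{proof}

\begin{theorem}\label{thm-stc}
The following are equivalent:
\textup{(1)} $R$ is AS regular;
\textup{(2)} $A$ is a free right $R$-module;
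\textup{(3)} $H=\Bbbk W$.
\end{theorem}

\begin{proof}
The implication (3)$\Rightarrow$(1) is Proposition \ref{prop-chev}, and
(1)$\Rightarrow$(2) was recalled in Section 1.

Assume (2). The direct summand $A^W$ of $A$ is a graded free $R$-module. A
homogeneous basis element of positive degree would have a coordinate function
$A^W\to R$ of negative degree. So $A^W=R$ by Theorem \ref{thm-pure}. Hence
$\tau=\tau\tau_W$ and $\tau_W$ act identically on $A$, and
$\tau=\tau_W\in\Bbbk W$ by faithfulness. The integral generates $H$ as an
$H^*$-module \cite[Theorem 2.1.3]{Mo}, so $H=\Bbbk W$.
\end{proof}

\begin{proposition}\label{prop-hyp}
Let $\fm=A_{\geq1}$ and $V=\fm/\fm^2$. Then $W$ acts faithfully on $V$ as a
group generated by pseudo-reflections. The map $p\mapsto V^{W_p}$ is a
bijection from the roots, up to scalars, to the reflecting hyperplanes. The
group $W_p$ is the full pointwise stabilizer of its hyperplane.
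\end{proposition}

\begin{proof}
A graded automorphism of finite order that is trivial on $V$ is trivial. For
$1\neq s\in W_p$, the nonzero space $(s-1)V$ is spanned by the image $\bar p$
of $p$. So $s$ is a pseudo-reflection on $V$.

Suppose that reflections $s\in W_p$ and $s'\in W_{p'}$ fix the same
hyperplane. Then they commute, and $\bar p\eqk\bar p'$. Since $s$ determines
$\Bbbk p$, the element $s'$ preserves $\Bbbk p$. It acts on this line by
$\zeta_{p'}(s')\neq1$. Hence $p\in p'A$, and the map is injective.

Let $\mathcal O$ be an orbit of reflecting hyperplanes. There is a character
of $W$ that is faithful on the pointwise stabilizers of the hyperplanes in
$\mathcal O$, and trivial on all other pseudo-reflections \cite{Sta}. Its
image is generated by the images of those $W_p$ with
$V^{W_p}\in\mathcal O$. So such groups $W_p$ exist. They are conjugate, and
therefore have the order of the full stabilizer.
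\end{proof}

Theorem \ref{thm-A} follows.

\section{The Jacobian and the reflection arrangement}

For $\chi=\hdet^{-1}$, let $\tau_\chi\in H$ be the central idempotent that
projects $A$ onto $A_\chi$.

\begin{theorem}\label{thm-st}
Suppose that $R$ is AS regular. Then the conclusions of Theorem \ref{thm-B}
hold.
\end{theorem}

\begin{proof}
We have $H=\Bbbk W$, so the three formulas follow from Lemma \ref{lem-semi}.
Now suppose that $A$ is generated in degree one.

(1) A reflection with root $p$ moves some element of $A_1$, so $\deg p=1$.
Roots are normal, so they divide $\jj_W$ on both sides. Conversely, suppose
that $\jj_W=vb$ or $\jj_W=bv$, where $v\in A_1$ is not a root. Then
$v_p(b)=e_p-1$ for all roots $p$. So $b\in\jj_WA$, which is impossible by
degree. The same argument applies to $\prod_p p$.

(2) This follows from (1) and Proposition \ref{prop-hyp}.

(3) Write $W=W_1\times\cdots\times W_l$ and
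$A_1=A_1^W\oplus V_1\oplus\cdots\oplus V_l$, where $W_i$ is an irreducible
reflection group on $V_i$. Each root lies in some $V_i$, and the roots span
each $V_i$.

By Lemma \ref{lem-arith}(1), conjugation by a root $p$ has every root as an
eigenvector. Let $q,q'\in V_i$ be roots with different eigenvalues, and let
$s\in W_q$. Then $s(q')\in q'+\Bbbk q$ is again a root, so $s(q')=q'$. The
eigenspaces of the conjugation on $V_i$ are therefore $W_i$-stable. So it
acts on $V_i$ as a scalar, which is $1$ if $p\in V_i$.

Thus each $V_i$ generates a commutative subalgebra, and $V_i$ commutes with
$V_j$ up to a fixed scalar. We obtain a $W$-equivariant algebra map
$\mathcal S\to A$, where $\mathcal S$ is a skew tensor product of the
symmetric algebras $S(V_i)$.

The coinvariant algebra of each $W_i$ is Frobenius, with socle spanned by the
classical Jacobian. Lift dual homogeneous bases of these algebras and take
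products. This gives homogeneous elements $b_\alpha,b'_\alpha\in\mathcal S$,
for $1\le\alpha\le|W|$, such that the $b_\alpha$ form a basis of
$\mathcal S/\mathcal S\mathcal S^W_{\geq1}$ and
$$\tau_\chi\cdot(b'_\alpha b_\beta)\in
\jj_W(\delta_{\alpha\beta}+R_{\geq1})\quad\text{in }A.$$
So the right $R$-linear map
$$A\to R^{|W|},\qquad
a\mapsto\bigl(\jj_W^{-1}\,\tau_\chi\cdot(b'_\alpha a)\bigr)_\alpha$$
sends the $b_\beta$ to a basis, by the graded Nakayama lemma. Hence the
$b_\beta$ form a basis of a direct summand of $A$. The rank of $A$ over $R$
is at most $|W|$, by Artin's inequality $[Q:Q^W]\le|W|$. So the $b_\beta$
form a basis of $A$, and
$\mathcal S/\mathcal S\mathcal S^W_{\geq1}\to A/AR_{\geq1}$ is an isomorphism
of graded $W$-modules.
\end{proof}

We return to an arbitrary $H$.

\begin{theorem}\label{thm-WA}
\begin{enumerate}
\item[(1)] $R$ is AS Gorenstein if and only if $\jj_W\in A_{\hdet^{-1}}$. In
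that case $\jj_{A,H}\eqk\jj_W$.
\item[(2)] $\Lambda=\End_R(A)$ if and only if $W=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $R$ is AS Gorenstein, and let $\jj=\jj_{A,H}$. By Lemma
\ref{lem-semi}, $\jj=\jj_Wb$ with $b\in A^W$ homogeneous. Define
$\phi:A^W\to R$ by $\tau_\chi\cdot(\jj_Wx)=\jj\,\phi(x)$. This map is right
$R$-linear of degree $-\deg b$, and $\phi(b)=1$. By Theorem \ref{thm-pure},
$b$ is a scalar.

Conversely, suppose that $\jj_W\in A_\chi$. By Lemma \ref{lem-semi}, every
element of $A_\chi$ has the form $\jj_Wb=b'\jj_W$. Applying $H$ and
cancelling $\jj_W$ shows that $b,b'\in R$. So $A_\chi=\jj_WR=R\jj_W$, and $R$
is AS Gorenstein.

(2) If $W=1$, apply Theorem \ref{thm-pure}. If $s$ is a reflection, then
$\partial_s\in\End_R(A)$ is nonzero and has negative degree, so it is not in
$\Lambda$.
\end{proof}

This completes the proof of Theorem \ref{thm-C}. In the degree one case a
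root is a normal element of degree one, so we obtain a rigidity result.

\begin{corollary}\label{cor-rigid}
Suppose that $A$ is generated in degree one and has no nonzero normal element
of degree one. If $H\neq\Bbbk$, then $A^H$ is not AS regular. Further, $A^H$
is AS Gorenstein if and only if $\hdet$ is trivial, and the Auslander map is
always bijective.
\end{corollary}

\section{Examples}

\begin{example}\label{ex-fact}
Take $\Bbbk=\mathbb C$. A connected graded noetherian UFD in the sense of
\cite{Ch} is factorial. Indeed, a nonzero homogeneous prime ideal contains a
nonzero normal element, and hence contains its top component. That component
is normal, so it is a product of prime elements, and these are necessarily
homogeneous. The following AS regular algebras are therefore factorial.
\begin{enumerate}
\item[(1)] $U(\mathfrak n)$, for a finite dimensional positively graded Lie
algebra $\mathfrak n$ \cite{Ch}. Corollary \ref{cor-rigid} applies when
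$\mathfrak n$ is generated in degree one and has no nonzero central element
of degree one.
\item[(2)] Connected graded torsionfree CGL extensions \cite{LLR}. These
include quantum matrices and $U_q^+(\mathfrak g)$, for $q$ not a root of
unity. Corollary \ref{cor-rigid} applies to $U_q^+(\mathfrak g)$ for simple
$\mathfrak g$ of rank at least two, since $E_iE_j$ and $E_jE_i$ are linearly
independent for adjacent $i,j$.
\end{enumerate}
A three-dimensional Sklyanin algebra whose automorphism has infinite order is
also factorial. Its central cubic is a prime element that lies in every
nonzero homogeneous prime ideal \cite{ATV}. Corollary \ref{cor-rigid} applies
here as well.
\end{example}

\begin{example}\label{ex-genuine}
Suppose that $q$ is not a root of unity. The group
$G=(\mathbb Z/2)^2\wr\mathbb Z/2$ acts on $\Bbbk_q[x,y]\otimes\Bbbk_q[z,w]$
by sign changes and by exchanging the two factors. Twist by a nondegenerate
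cocycle $\mathcal J$ on the sign changes of $x$ and $y$. Then
$H=(\Bbbk G)^{\mathcal J}$ acts faithfully on
$$A=\Bbbk_{-q}[x,y]\otimes\Bbbk_q[z,w].$$
The associated quantum torus is simple, so every nonzero prime ideal contains
a variable, and $A$ is factorial. The subgroup supporting $\mathcal J$ is not
normal, so $H$ is neither commutative nor cocommutative. Here
$W=(\mathbb Z/2)^4$ and $\dim H=2|W|$. By Theorem \ref{thm-A}, $A^H$ is not
regular.
\end{example}

\begin{example}\label{ex-sharp}
Factoriality cannot be dropped. The Kac-Palyutkin algebra is a reflection
Hopf algebra for $\Bbbk_i[u,v]$ \cite[Example 4.2]{KZ}. There the central
element $u^4-v^4$ generates a prime ideal that is not completely prime.

For a second example, let $n\geq5$, and let $\mathcal J$ be a nondegenerate
twist on $\langle(12),(34)\rangle\subseteq\mathbb S_n$. Galindo and Natale
\cite{GN} proved that $H=(\Bbbk\mathbb S_n)^{\mathcal J}$ is a simple Hopf
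algebra. It acts on the twist of $\Bbbk[x_1,\dots,x_n]$, which is the algebra
$A=\Bbbk_{-1}[u,v][y_1,\dots,y_{n-2}]$. The fixed ring $R$ is the ring of
symmetric polynomials, so $H$ is a reflection Hopf algebra.

Kirkman and Zhang \cite[Question 0.9]{KZ} asked whether
$A_G=\bigoplus_\chi A_\chi$ is the fixed ring of a Hopf subalgebra $H_0$ of
every reflection Hopf algebra. Here $A_G$ has rank two over $R$. As an
$H$-module, $A$ is $H\otimes R$, and $H$ is free over any Hopf subalgebra
$H_0$. So $A^{H_0}$ has rank $\dim H/\dim H_0$ over $R$. If $A^{H_0}=A_G$,
then $H_0$ has index two and is therefore normal \cite{KM}. This contradicts
simplicity, so the answer is negative.

For factorial $A$ the answer is positive: by Theorem \ref{thm-A} one can take
$H_0=\Bbbk[W,W]$.
\end{example}

Proposition \ref{prop-const} does not require $\Sigma$ to be a product of
division rings. When a height one prime has Goldie rank greater than one,
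however, the algebra $E$ can be larger than \eqref{E-E}, and the proof of
Theorem \ref{thm-inertia} no longer applies. We leave the following question
open.

\begin{question}
Let $H$ be a reflection Hopf algebra for an arbitrary noetherian AS regular
domain generated in degree one. Is $H$ isomorphic, as an algebra, to the
group algebra of a complex reflection group?
\end{question}

\end{document}
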